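\documentclass[12pt]{article}
\title{Special position and a rationality problem for Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsthm, amsmath}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Proj}{\mathop{\mathrm{Proj}}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\bfdef}[1]{{\bf \emph{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
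\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
A Schubert problem is enumerative over a field $K$ if its flags can be
chosen over $K$ so that the solutions are distinct and $K$-rational. On
Grassmannians this is always possible over $\RR$ and over $\QQ_p$. We
construct intersections of three Schubert varieties in a two-step flag
variety which no choice of flags can simplify: whenever the intersection
is generically transverse, almost all of it consists of smooth curves of
genus $8$. The same construction shows that if all Schubert problems on
two-step flag varieties are enumerative over $K$, then curves of genus
$8$ over $K$ have unboundedly many rational points. Hence, granting the
Bombieri--Lang conjecture, Schubert calculus in type~A is not enumerative
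over any number field. In fact, there are then Schubert problems for
which only an arbitrarily small proportion of the solutions can be
rational.
\end{abstract}

\section{Introduction}
\subsection{Schubert problems and their solutions}

All fields in this paper have characteristic zero. Points of a variety
are taken over an algebraic closure, unless a field is named. For integers
$0<a_1<\dots<a_r<n$, let $Y=\Fl(a_1,\dots,a_r;n)$ be the $r$-step flag
variety, whose points are chains of subspaces of these dimensions in an
$n$-dimensional space. We write $\Gr(k,n)$ for $\Fl(k;n)$, and $\Fl(n)$
for the variety of complete flags.

A Schubert condition $w$ and a flag $F\in\Fl(n)$ determine a Schubert
variety $Y_w(F)\subset Y$, of codimension $|w|$. A list
$\bw=(w_1,\dots,w_s)$ of conditions whose classes have non-zero product
will be called \bfdef{Schubert data} of \bfdef{dimension}
$e:=\dim Y-\sum|w_i|$. For flags $\bF=(F^1,\dots,F^s)$, consider the scheme
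$$Y_\bw(\bF):=Y_{w_1}(F^1)\cap\dots\cap Y_{w_s}(F^s)\,.$$
We call this intersection \bfdef{transverse} if it has dimension $e$ and
is generically reduced. When $e=0$, $\bw$ is a \bfdef{Schubert problem},
and the intersection number is its \bfdef{degree}, $\deg\bw$. In that case
the intersection is transverse if and only if it has exactly $\deg\bw$
points.

Let us say that $\bF$ \bfdef{splits} a Schubert problem $\bw$ over $K$ if
the flags are defined over $K$, and $Y_\bw(\bF)$ consists of $\deg\bw$
distinct $K$-rational points. The problem is \bfdef{enumerative over $K$}
if such flags exist. This term is due to Vakil, who answered a question
of Fulton as follows \cite{Vak}.

\begin{theorem}
\label{thm:vakil}
Every Schubert problem on a Grassmannian is enumerative over $\RR$, and
over $\QQ_p$ for every prime $p$.
\end{theorem}

Vakil's proof moves the flags through a sequence of special positions, and
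it produces a Zariski dense set of splitting flags. The Wronski map gives
explicit ones. Identify the ambient space with the polynomials of degree
less than $n$, and let $F(a)$ be the flag defined by order of vanishing at
$a$. The next theorem, conjectured by B.~Shapiro and M.~Shapiro, is due to
Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}.

\begin{theorem}
\label{thm:mtv}
For distinct real numbers $z_1,\dots,z_s$, the flags $F(z_1),\dots,F(z_s)$
split over $\RR$ every Schubert problem with $s$ conditions on a
Grassmannian.
\end{theorem}

If the $z_i$ are rational, the solutions in Theorem~\ref{thm:mtv} are
permuted by the absolute Galois group of $\QQ$, so they lie in a totally
real number field. If instead the $z_i$ are Puiseux series with distinct
valuations, and the conditions have codimension one, then Purbhoo
\cite[Section 4]{Pur} labels the solutions by tableaux, and gives their
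leading terms by rational formulas. This suggests asking whether suitable
flags make the solutions themselves rational: is Schubert calculus
enumerative over $\QQ$?

Less is known for flag varieties with several steps. Enumerativity over
$\RR$ holds for conditions of codimension one \cite{Sot}, and for all
problems with $n\le5$ \cite{Vak}. Hodges and Yin recently proved
enumerativity over algebraically closed fields, even in positive
characteristic \cite{HY}. We know of no earlier example of a Schubert
problem in type~A that fails to be enumerative over an infinite field.

\bigskip

\noindent
Our main result is an obstruction to enumerativity. By a curve of genus
$8$ we always mean a smooth, projective, geometrically connected curve.

\begin{theorem}
\label{thm:main}
For every $B\ge1$ and $\varepsilon>0$ there is a Schubert problem $\bw$,
with three conditions on a two-step flag variety $Y$, which has the
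following property. Let $K$ be a field over which every curve of genus $8$
has at most $B$ rational points. If $\bF$ is any triple of flags over $K$
such that $Y_\bw(\bF)$ is transverse, then at most $\varepsilon\deg\bw$
points of $Y_\bw(\bF)$ are $K$-rational.
\end{theorem}

The \bfdef{Bombieri--Lang conjecture} asserts that on a positive
dimensional variety of general type over a number field, the rational
points are not Zariski dense. Caporaso, Harris and Mazur \cite{CHM} showed
that it provides a bound $B$ for every number field, and Pacelli
\cite{Pac} showed that the bound then depends only on the degree of the
field.

\begin{corollary}
\label{cor:main}
Assume the Bombieri--Lang conjecture. For every $D\ge1$ and
$\varepsilon>0$, there is a Schubert problem on a two-step flag variety
for which the conclusion of Theorem~\ref{thm:main} holds over all number
fields of degree at most $D$. Moreover, for every finitely generated field
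$K$, some Schubert problem on a two-step flag variety is not enumerative
over $K$.
\end{corollary}

A proof of the Bombieri--Lang conjecture has just been announced
\cite{OAI}. We have not verified it, so we keep the conjecture as a
hypothesis in Corollary~\ref{cor:main}. No other result of this paper
depends on it.

It is not hard to find Schubert problems whose solutions, for
\emph{general} flags, lie on a curve of genus $8$. The difficulty is that
enumerativity allows special flags, and for these the curve might break
into rational pieces. Such specializations are the basis of Schubert's own
method. We therefore need intersections which resist all of them.

\begin{theorem}
\label{thm:curves}
For every $\varepsilon>0$ there is Schubert data $\bw$ of dimension one,
with three conditions on a two-step flag variety $Y$, which has the
following property. Whenever $Y_\bw(\bF)$ is transverse, its irreducible
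components which are smooth curves of genus $8$ account for a proportion
at least $1-\varepsilon$ of its degree.
\end{theorem}

\subsection{Outline of paper}

Section~\ref{sec:background} collects what we need from intersection
theory and from the invariant theory of flags.

In Section~\ref{sec:stacking} we prove Theorem~\ref{thm:generic}, on which
everything else rests. Starting from arbitrary Schubert data $\bw$, we
build new data on a flag variety with one more step. Every transverse
intersection for the new data is a disjoint union of intersections for
$\bw$, and almost all of these use flags in general position, in any sense
that we prescribe beforehand. The proof is an interpolation argument. It
uses the determinantal sections with which Belkale \cite{Bel}, and
Derksen, Schofield and Weyman \cite{DSW}, turn the solutions of a general
Schubert problem into a basis of invariants. Their argument applies to
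every transverse intersection, and we read it in the other direction, as a
constraint on the solutions. Fibred Schubert problems of the kind we use
were studied by Richmond \cite{Ric}.

In Section~\ref{sec:genus8} we construct Schubert problems on
Grassmannians, of unbounded degree, whose solutions for general flags lie
on a curve of genus $8$. The two constructions are combined in
Section~\ref{sec:consequences}, where we also show that, for flag
varieties, enumerativity of all problems implies that splitting flags are
Zariski dense.

\section{Background on Schubert varieties and invariants}
\label{sec:background}

\subsection{Intersections}

We use Kleiman's theorem \cite{Kle} throughout: general translates of
subvarieties of a flag variety have an intersection which is either empty,
or generically reduced of the expected dimension. If the subvarieties are
smooth and locally closed, the intersection is smooth. In particular, a
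list of Schubert conditions has non-zero product if the intersection is
non-empty for general flags.

For special flags we have the following standard facts
\cite[Sections 7.1, 7.2 and 8.2]{Ful1}.

\begin{lemma}
\label{lem:multiplicity}
Let $\bw$ be Schubert data of dimension $e$, and let $\bF$ be arbitrary.
\begin{enumerate}
\item[(i)] $Y_\bw(\bF)$ is non-empty, and all of its components have
dimension at least $e$.
\item[(ii)] If $\dim Y_\bw(\bF)=e$, then the product of the Schubert
classes equals $\sum_C m_C[C]$, summed over the components $C$. Here
$m_C\ge1$, with equality if and only if $Y_\bw(\bF)$ is generically
reduced along $C$.
\end{enumerate}
\end{lemma}

Let $V$ be a subspace of $W$, and let $F$ be a complete flag in $W$. After
repetitions are removed, the spaces $V\cap F_i$ form a complete flag in
$V$, the \bfdef{induced flag} $F|_V$. In the same way, the images of the
$F_i$ form a complete flag $F|_{W/V}$ in $W/V$. We use the same notation
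for tuples of flags. Choosing a basis of $V$ turns $\bF|_V$ into a point of
$\Fl(k)^s$, where $k=\dim V$. A subset of $\Fl(k)^s$ is \bfdef{invariant}
if it is stable under the diagonal action of $\GL_k$. Whether $\bF|_V$ lies
in an invariant subset does not depend on the basis.

\subsection{Invariants of flags}
\label{sec:invariants}

Fix integers $k\ge2$ and $s\ge3$. For $m\ge1$, put
\begin{equation}
\label{eqn:parameters}
\lambda_j:=2m(k-j)\,,\qquad q:=sm(k-1)\,,\qquad n:=k+q\,,\qquad
h_j:=q-\lambda_j\,,
\end{equation}
where $1\le j\le k$. Then $0<h_1<\dots<h_k=q$, and $s|\lambda|=kq$. Let $W$
be an $n$-dimensional space. In $X:=\Gr(k,W)$ we have the Schubert
varieties
$$X_\lambda(F)=\{V\in X\mid \dim(V\cap F_{h_j+j})\ge j
\text{ for } 1\le j\le k\}\,,$$
of codimension $|\lambda|$. Write
$$X(\bF):=\bigcap_{i=1}^sX_\lambda(F^i)\,,\qquad
d_m:=\int_X[X_\lambda]^s\,.$$

On $\Fl(k)^s$, whose points are tuples $\bG=(G^1,\dots,G^s)$, consider the
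ample line bundle
$\cL:=\bigotimes_{i=1}^s\bigotimes_{j=1}^{k-1}(\det G^i_j)^{-2}$. Thus
\begin{equation}
\label{eqn:linebundle}
\cL^m=\bigotimes_{i=1}^s\bigotimes_{j=1}^k(G^i_j/G^i_{j-1})^{-\lambda_j}\,.
\end{equation}
Let $R_m:=H^0(\Fl(k)^s,\cL^m)^{\SL_k}$. The graded ring
$R=\bigoplus_{m\ge0}R_m$ is a domain. By the Borel--Weil theorem,
$\dim R_m$ is the multiplicity of $\det^q$ in the $s$th tensor power of
the irreducible $\GL_k$-module of highest weight $\lambda$. Tensor products
and products of Schubert classes are both governed by the
Littlewood--Richardson rule (see \cite{Ful2}), so
\begin{equation}
\label{eqn:dimension}
\dim R_m=d_m\,.
\end{equation}

\begin{lemma}
\label{lem:restriction}
Let $Z\subsetneq\Fl(k)^s$ be closed and invariant, and let
$0<\varepsilon<1$. There exists $m\ge1$ such that $d_m>0$, and the
sections vanishing on $Z$ form a subspace of $R_m$ of codimension at most
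$\varepsilon d_m$.
\end{lemma}

\begin{proof}
We first check that stable points exist. By the Hilbert--Mumford criterion
\cite[Theorem 11.1]{Dol}, $\bG$ is stable with respect to $\cL$ if and only
if every subspace $S$ of dimension $r$, with $0<r<k$, satisfies
$$\sum_{i=1}^s\sum_{j=1}^{k-1}\dim(S\cap G^i_j)<\frac{sr(k-1)}2\,.$$
Suppose $S$ lies in a Schubert cell of codimension $c_i$ relative to
$G^i$. Then the inner sum is $\binom r2+c_i$, and the inequality becomes
$\sum c_i<\frac s2\,r(k-r)$. For general flags, Kleiman's theorem gives
$\sum c_i\le r(k-r)$ for all $S$. (For the flags $F(z_i)$ this is the bound
on the degree of the Wronskian of $S$; see \cite{EH}.) As $s\ge3$, a
general $\bG$ is stable.

Choose a stable point $\bG\notin Z$. Its orbit is closed in the semistable
locus and disjoint from $Z$. Hence its image in the quotient $\Proj R$ lies
outside the image of the semistable part of $Z$, which is closed. It
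follows that, for some $l\ge1$, there is a non-zero $f\in R_l$ vanishing
on the semistable part of $Z$. Since $f$ also vanishes at all unstable
points, it vanishes on $Z$.

The subspace $fR_{m-l}\subset R_m$ vanishes on $Z$, and has dimension
$\dim R_{m-l}$. The numbers $\dim R_{jl}$ are positive, and bounded by a
polynomial in $j$. So $\dim R_{(j-1)l}\ge(1-\varepsilon)\dim R_{jl}$ for
some $j\ge1$, as otherwise they would grow exponentially. Take $m=jl$.
\end{proof}

\section{Forcing general position}
\label{sec:stacking}

\subsection{Stacking Schubert conditions}

Let $\bw=(w_1,\dots,w_s)$ be Schubert data of dimension $e$ on
$Y=\Fl(a_1,\dots,a_r;k)$, with $s\ge3$. Given $m$, we keep the notation of
Section~\ref{sec:invariants}, and put
$$\hY:=\Fl(a_1,\dots,a_r,k;n)\,.$$
A point of $\hY$ is a pair $(U,V)$, where $V\in X$ and $U$ is a partial
flag in $V$. Each fibre of the projection $p:\hY\to X$ is a copy of $Y$.

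\begin{definition}\rm
Let $F$ be a complete flag in $W$. A complete flag $G$ in a subspace
$V\in X$ is \bfdef{admissible} for $F$ if $G_j\subset F_{h_j+j}$ for
$1\le j\le k$. For a Schubert condition $w$ on $Y$, let
$$\hY_w(F):=\{(U,V)\in\hY\mid U\in Y_w(G)\text{ for some admissible flag
$G$ in $V$}\}\,.$$
\end{definition}

A subspace $V$ has an admissible flag if and only if $V\in X_\lambda(F)$,
and then $F|_V$ is admissible. If $V$ is in the open cell of
$X_\lambda(F)$, it has no other admissible flag.

As $V$ varies, the admissible flags form a tower of projective bundles.
The set $\hY_w(F)$ is the image of a bundle over this tower with fibre
$Y_w(G)$. So it is closed and irreducible, and it is stable under the Borel
subgroup fixing $F$. It is therefore a Schubert variety of $\hY$. Over the
open cell of $X_\lambda(F)$ it is a trivial bundle with fibre $Y_w(F|_V)$,
so its codimension is $|\lambda|+|w|$. Since $s|\lambda|=\dim X$, the
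expected dimension of
$$\hY_\bw(\bF):=\hY_{w_1}(F^1)\cap\dots\cap\hY_{w_s}(F^s)$$
is again $e$. We call these $s$ conditions on $\hY$ the
\bfdef{$m$th stacking} of $\bw$.

\begin{theorem}
\label{thm:generic}
Let $\cU\subset\Fl(k)^s$ be a non-empty invariant open set, defined over a
field $K_0$, and let $\varepsilon>0$. There exists $m$, with $d_m>0$, such
that the $m$th stacking of $\bw$ has the following property. Let $\bF$ be
any tuple of flags, over any extension of $K_0$, such that $\hY_\bw(\bF)$
is transverse. Then:
\begin{enumerate}
\item[(i)] $X(\bF)$ consists of $d_m$ distinct points;
\item[(ii)] as a set, $\hY_\bw(\bF)$ is the disjoint union of the
intersections $Y_\bw(\bF|_V)$ for $V\in X(\bF)$, and each of these is
transverse;
\item[(iii)] $\bF|_V\in\cU$ for all but at most $\varepsilon d_m$ of the
points $V\in X(\bF)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofgeneric}.

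\subsection{Interpolation}

For general flags, the next proposition is due to Belkale \cite{Bel}. We
follow his argument, allowing for solutions which lie outside the open
Schubert cells.

\begin{proposition}
\label{prop:interpolation}
Let $\bF$ be arbitrary, and let $V_1,\dots,V_d$ be distinct points at which
$X(\bF)$ has zero tangent space. Then there exist
$\theta_1,\dots,\theta_d\in R_m$ such that $\theta_c(\bF|_{V_b})\neq0$ if
and only if $b=c$.
\end{proposition}

\begin{proof}
Let $V$ and $Q$ be spaces of dimensions $k$ and $q$, with complete flags
$G$ and $H$. Put
$$T(G,H):=\{\phi\in\Hom(V,Q)\mid\phi(G_j)\subset H_{h_j}
\text{ for }1\le j\le k\}\,.$$
The quotient $\Hom(V,Q)/T(G,H)$ has a filtration with factors
$(G_j/G_{j-1})^*\otimes Q/H_{h_j}$, of dimensions $\lambda_j$. Hence, for
$s$-tuples $\bG$ and $\bH$, the two sides of the natural map
$$\Hom(V,Q)\longrightarrow\bigoplus_{i=1}^s\Hom(V,Q)/T(G^i,H^i)$$
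have the same dimension $kq$. Fix $\bH$ and let $\bG$ vary. By
\eqref{eqn:linebundle}, the determinant of this map is a section
$\theta_\bH\in R_m$. It vanishes at $\bG$ if and only if
$\bigcap_iT(G^i,H^i)\neq0$.

Let $\theta_c:=\theta_\bH$, where $\bH=\bF|_{W/V_c}$. Suppose first that
$b\neq c$. The natural map $V_b\to W/V_c$ is non-zero. The $j$th member of
$F^i|_{V_b}$ lies in $F^i_{h_j+j}$. The image of $F^i_{h_j+j}$ in $W/V_c$
is a member of $H^i$ of dimension at most $h_j$, because
$V_c\in X_\lambda(F^i)$. So our map lies in $T(F^i|_{V_b},H^i)$ for every
$i$, and $\theta_c(\bF|_{V_b})=0$.

For the case $b=c$, it suffices to show that for every
$V\in X_\lambda(F)$,
\begin{equation}
\label{eqn:tangent}
T(F|_V,F|_{W/V})\subset T_VX_\lambda(F)\,,
\end{equation}
since the Zariski tangent spaces $T_{V_b}X_\lambda(F^i)$ have zero
intersection.

Choose a basis $x_1,\dots,x_n$ of $W$ such that
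$F_i=\langle x_1,\dots,x_i\rangle$ for all $i$, and
$V=\langle x_{u_1},\dots,x_{u_k}\rangle$ with $u_1<\dots<u_k$. Let
$v_1<\dots<v_q$ be the remaining indices. The left side of
\eqref{eqn:tangent} is spanned by the elementary maps
$x_{u_j}\mapsto x_{v_l}$ with $l\le h_j$. Such a map is tangent to the line
$t\mapsto V(t)$ obtained by replacing the basis vector $x_{u_j}$ of $V$ by
$x_{u_j}+tx_{v_l}$. We claim that this line lies in $X_\lambda(F)$.

Indeed, $\dim(V(t)\cap F_{h_i+i})$ is at least $\dim(V\cap F_{h_i+i})-1$,
and it can be smaller than $\dim(V\cap F_{h_i+i})$ only if
$u_j\le h_i+i<v_l$. So the $i$th condition can fail only if these
inequalities hold and $\dim(V\cap F_{h_i+i})=i$. In that case
$$\{1,\dots,h_i+i\}=\{u_1,\dots,u_i\}\cup\{v_1,\dots,v_{h_i}\}\,.$$
Thus $j\le i$ and $l>h_i\ge h_j$, which is a contradiction. This proves the
claim, and hence \eqref{eqn:tangent}.
\end{proof}

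\begin{example}\rm
Let $k=2$ and $s=4$. A point of $\Fl(2)^4$ is a quadruple of points on a
line, and $R_m$ is the space of binary forms of degree $2m$ in their
cross-ratio. Thus $d_m=2m+1$. For the flags of Theorem~\ref{thm:mtv}, a
point of $X(\bF)$ is a pencil of polynomials with Wronskian
$\prod_{i=1}^4(z-z_i)^{2m}$. It defines a rational function, whose critical
values are recorded by the induced flags.
Proposition~\ref{prop:interpolation} says that these $2m+1$ quadruples of
critical values have distinct cross-ratios. So when $m$ is large, any given
finite set of cross-ratios is avoided by almost all of the solutions,
wherever the $z_i$ are placed.
\end{example}

\subsection{Proof of Theorem~\ref{thm:generic}}
\label{sec:proofgeneric}

We may assume $\varepsilon<1$. Let $Z$ be the complement of $\cU$, and
choose $m$ by applying Lemma~\ref{lem:restriction} over the algebraic
closure of $K_0$. The conclusion of that lemma persists under field
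extension.

We measure degrees using a fixed ample class on $\hY$. Its restriction to
every fibre of $p$ is the same ample class on $Y$. Let $\delta>0$ be the
degree of the product of the classes $w_1,\dots,w_s$ on $Y$.

\begin{lemma}
\label{lem:degree}
The product of the classes $[\hY_{w_i}]$ has degree $d_m\delta$.
\end{lemma}

\begin{proof}
Take $\bF$ general. Then $\hY_\bw(\bF)$ is generically reduced of dimension
$e$, and $X(\bF)$ consists of $d_m$ reduced points, all in the open cells.
Hence the scheme $\hY_\bw(\bF)$ is the disjoint union of the schemes
$Y_\bw(\bF|_V)$, for $V\in X(\bF)$. Each of these is generically reduced of
dimension $e$, so it has degree $\delta$ by Lemma~\ref{lem:multiplicity}.
\end{proof}

\begin{lemma}
\label{lem:fibres}
Suppose that $\dim\hY_\bw(\bF)=e$. Then $X(\bF)$ is finite, and the fibre
of $\hY_\bw(\bF)$ over $V\in X(\bF)$ is equal, as a set, to
$Y_\bw(\bF|_V)$.
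\end{lemma}

\begin{proof}
Let $\Sigma_V$ be this fibre. It contains $Y_\bw(\bF|_V)$, which has
dimension at least $e$ by Lemma~\ref{lem:multiplicity}(i). It follows that
$X(\bF)$ is finite, and that $\dim\Sigma_V=e$.

Let $\cA$ be the variety of tuples $\bG$ of flags in $V$ such that $G^i$ is
admissible for $F^i$, for all $i$. It is a tower of projective bundles, so
it is smooth and irreducible. By definition, $\Sigma_V$ is the projection
of
$$I:=\{(\bG,U)\in\cA\times p^{-1}(V)\mid U\in Y_\bw(\bG)\}\,.$$
Now $I$ is an intersection of subvarieties of codimensions $|w_i|$ in a
smooth variety, so each of its components has dimension at least
$\dim\cA+e$. On the other hand $I\subset\cA\times\Sigma_V$, which has
dimension $\dim\cA+e$. Hence each component of $I$ is the product of $\cA$
with a component of $\Sigma_V$. As $I$ projects onto $\Sigma_V$, we have
$I=\cA\times\Sigma_V$. In particular $\Sigma_V=Y_\bw(\bF|_V)$.
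\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that $\hY_\bw(\bF)$ is transverse, and give each $\Sigma_V$ its
reduced structure. By Lemmas~\ref{lem:multiplicity}(ii)
and~\ref{lem:degree},
$$\sum_{V\in X(\bF)}\deg\Sigma_V=d_m\delta\,.$$
By Lemmas~\ref{lem:fibres} and~\ref{lem:multiplicity}(ii), this sum has at
most $d_m$ terms, and each term is at most $\delta$. So there are exactly
$d_m$ terms, all equal to $\delta$. Therefore all multiplicities in
$X(\bF)$ and in the $Y_\bw(\bF|_V)$ are equal to one. This proves (i) and
(ii), and shows that $X(\bF)$ is reduced.

We can now apply Proposition~\ref{prop:interpolation} to the points $V_b$
of $X(\bF)$. The sections $\theta_b$ for which $\bF|_{V_b}\in Z$ have
linearly independent restrictions to $Z$. By the choice of $m$, there are
at most $\varepsilon d_m$ of them. This proves (iii).
\end{proof}

\section{Schubert problems on a curve of genus eight}
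\label{sec:genus8}

In this section we use Schubert conditions on a Grassmannian of the form
$\dim(U\cap A)\ge u$, which involve just one subspace $A$ of the reference
flag. We call them \bfdef{rectangular}. Isomorphisms of intersections refer
to their reduced structures.

\subsection{A graph construction}

Let $E=E_1\oplus\dots\oplus E_r$, with $n_j:=\dim E_j$, and let
$0\le k_j\le n_j$. Let
$$\Pi\subset\Gr(k_1+\dots+k_r,E)$$
be the variety of direct sums $U_1\oplus\dots\oplus U_r$ with
$U_j\in\Gr(k_j,E_j)$. It is cut out by the $r$ rectangular conditions
$\dim(U\cap E_j)\ge k_j$.

It is also cut out by two Schubert conditions. A pair of opposite flags
$F,F'$ in $E$ determines a unique decomposition as above such that
$$F_{n_1+\dots+n_j}=E_1\oplus\dots\oplus E_j\,,\qquad
F'_{n_{j+1}+\dots+n_r}=E_{j+1}\oplus\dots\oplus E_r\,.$$
The inequalities
\begin{equation}
\label{eqn:twoflags}
\begin{aligned}
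\dim(U\cap F_{n_1+\dots+n_j})&\ge k_1+\dots+k_j\,,\\
\dim(U\cap F'_{n_{j+1}+\dots+n_r})&\ge k_{j+1}+\dots+k_r\,,
\end{aligned}
\end{equation}
for $1\le j<r$, define one Schubert variety for $F$ and one for $F'$. For
each $j$, they say that $U$ is the direct sum of these two intersections,
with the stated dimensions. So together they say that $U\in\Pi$.

\begin{lemma}
\label{lem:graph}
Let $\Delta\subset E$ be a subspace, with projections
$\pi_j:\Delta\to E_j$, and suppose $\pi_1$ is an isomorphism. Let
$$S:=\{U_0\in\Gr(k_1,\Delta)\mid\dim\pi_j(U_0)\le k_j
\text{ for all }j\}\,,$$
and suppose that $\dim\pi_j(U_0)=k_j$ for all $U_0\in S$ and all $j$. Then
$\gamma(U_0):=\bigoplus_j\pi_j(U_0)$ defines an isomorphism
$$\gamma:S\longrightarrow\{U\in\Pi\mid\dim(U\cap\Delta)\ge k_1\}\,.$$
\end{lemma}

\begin{proof}
The map $\gamma$ is a morphism because the ranks are constant, and
$\gamma(U_0)$ contains $U_0$. Conversely, let $U=\bigoplus U_j\in\Pi$. Then
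$U\cap\Delta=\bigcap_j\pi_j^{-1}(U_j)$ is contained in the
$k_1$-dimensional space $U_0:=\pi_1^{-1}(U_1)$. If
$\dim(U\cap\Delta)\ge k_1$, then $\pi_j(U_0)\subset U_j$ for all $j$. So
$U_0\in S$ and $U=\gamma(U_0)$. Thus $U\mapsto\pi_1^{-1}(U_1)$ is inverse
to $\gamma$.
\end{proof}

\subsection{Raising the degree}

Let $A_1,\dots,A_7$ be $4$-dimensional subspaces of a $6$-dimensional
space, and let
\begin{equation}
\label{eqn:curve}
C:=\{U_0\in\Gr(2,6)\mid\dim(U_0\cap A_i)\ge1\text{ for }1\le i\le7\}\,.
\end{equation}
Let $\cU_C$ be the set of tuples $(A_i)$ for which this intersection is a
smooth one-dimensional scheme, and $\dim(U_0\cap A_i)=1$ for all $U_0\in C$
and all $i$. This set is open, invariant and defined over $\QQ$. It is
non-empty by Kleiman's theorem: the $i$th divisor is smooth away from the
locus $U_0\subset A_i$, which has codimension $4$, and therefore misses the
intersection of the other six.

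For $(A_i)\in\cU_C$, the curve $C$ is a complete intersection of seven
hyperplanes in $\Gr(2,6)$, so it is geometrically connected. This
Grassmannian has degree $14$ and canonical bundle $\cO(-6)$. By adjunction,
$\cO(1)$ restricts to the canonical bundle of $C$, so $C$ has genus $8$.

We now re-embed $C$ by taking many copies of $U_0$. For $t\ge1$, let $E$
have dimension $6t+14$. Let $P_t$ be the following list of rectangular
conditions on $U\in\Gr(2t+7,E)$.
\begin{center}
\begin{tabular}{llll}
subspace & dimension & condition & codimension\\ \hline
$E_1,\dots,E_t$ & $6$ & $\dim(U\cap E_j)\ge2$ & $8t+6$ each\\
$E_{t+1},\dots,E_{t+7}$ & $2$ & $\dim(U\cap E_j)\ge1$ & $4t+6$ each\\
$\Delta$ & $6$ & $\dim(U\cap\Delta)\ge2$ & $8t+6$\\
$\Gamma$ & $4t+7$ & $\dim(U\cap\Gamma)\ge1$ & $1$
\end{tabular}
\end{center}
The codimensions add up to $8t^2+42t+49=(2t+7)(4t+7)$, which is the
dimension of the Grassmannian.

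\begin{proposition}
\label{prop:Pt}
$P_t$ is a Schubert problem of degree at least $14t$. There is a non-empty
invariant open set $\cU_t$ of tuples $(E_j,\Delta,\Gamma)$, defined over
$\QQ$, such that for every field $K$ and every tuple in $\cU_t(K)$:
\begin{enumerate}
\item[(i)] the intersection is transverse, and each solution satisfies all
of the conditions with equality;
\item[(ii)] the $K$-rational solutions inject into $C(K)$, for some curve
$C$ of genus $8$ over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the tuples such that $E=\bigoplus_jE_j$, all projections
$\pi_j:\Delta\to E_j$ are surjective, and
$(\ker\pi_{t+1},\dots,\ker\pi_{t+7})\in\cU_C$. They form a non-empty
invariant open set. For such a tuple, $\pi_1,\dots,\pi_t$ are isomorphisms,
and Lemma~\ref{lem:graph} applies, with $S$ equal to the curve $C$ of
\eqref{eqn:curve} for $A_i=\ker\pi_{t+i}$. Thus the conditions other than
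the last one cut out the curve $\gamma(C)\cong C$. If the tuple is defined
over $K$, then so are $C$ and $\gamma^{-1}$. This gives (ii).

The pullback of the Pl\"ucker line bundle under $\gamma$ is
$$(\det U_0^*)^{\otimes t}\otimes\bigotimes_{i=1}^7\pi_{t+i}(U_0)^*\,.$$
The first factor has degree $14t$. The others are duals of subbundles of
trivial bundles, so they have non-negative degree. By Kleiman's theorem,
the divisor defined by a general $\Gamma$ meets $\gamma(C)$ in
$\deg\gamma(C)\ge14t$ distinct points, at each of which
$\dim(U\cap\Gamma)=1$. The other conditions hold with equality on all of
$\gamma(C)$. Hence $\deg P_t\ge14t$, and (i) holds for a general tuple.
Since (i) is an open and invariant requirement, we obtain $\cU_t$ by
imposing it.
\end{proof}

\subsection{Reduction to three flags}

Passing from many conditions to three is a familiar step in Schubert
calculus; compare the three-flag examples of Derksen and Vakil in
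\cite{Vak}. We need a version which respects fields of definition.

\begin{proposition}
\label{prop:three}
Consider rectangular conditions $\dim(U\cap A_j)\ge u_j$, for
$2\le j\le r$, on $\Gr(k_1,n_1)$. Let $\cU'$ be a non-empty invariant open
set of tuples $(A_j)$, defined over $\QQ$. Suppose that for each tuple in
$\cU'$ the intersection is non-empty, and all of its points satisfy the
conditions with equality.

Then there are Schubert data $\bw=(w_1,w_2,w_3)$ on a Grassmannian $Y$, and
a non-empty invariant open set $\cU$ of triples of flags, defined over
$\QQ$, with the following property. For every field $K$ and every
$\bG\in\cU(K)$, the intersection $Y_\bw(\bG)$ is isomorphic over $K$ to the
intersection defined by some tuple in $\cU'(K)$.
\end{proposition}

\begin{proof}
For $j\ge2$ put $n_j:=n_1-\dim A_j$ and $k_j:=k_1-u_j$. The hypothesis
implies that $0\le k_j\le n_j$. Let $E$ have dimension $n_1+\dots+n_r$, and
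let $Y:=\Gr(k_1+\dots+k_r,E)$. For flags $(F,F',F'')$ in $E$, the first two
conditions are \eqref{eqn:twoflags}, and the third is
$\dim(U\cap\Delta)\ge k_1$, where $\Delta:=F''_{n_1}$.

Let $\cU$ be the set of triples such that $F$ and $F'$ are opposite, all
projections $\pi_j:\Delta\to E_j$ are surjective, and
$(\ker\pi_2,\dots,\ker\pi_r)\in\cU'$. This set is open, invariant and
defined over $\QQ$. To see that it is non-empty, take subspaces
$(A_j)\in\cU'$ of an $n_1$-dimensional space $\Delta$, and embed $\Delta$
diagonally in $\Delta\oplus\bigoplus_{j\ge2}\Delta/A_j$.

Since $\dim\pi_j(U_0)=k_1-\dim(U_0\cap\ker\pi_j)$, the required isomorphism
is given by Lemma~\ref{lem:graph}. In particular the intersection is
non-empty for general flags, so the three classes have non-zero product.
\end{proof}

\section{Geometric and arithmetic consequences}
\label{sec:consequences}

\subsection{Proofs of the main results}

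\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Apply Proposition~\ref{prop:three} to \eqref{eqn:curve} and $\cU_C$. We
obtain three conditions on a Grassmannian, and an open set $\cU$ on which
their intersection is a curve of genus $8$. By Kleiman's theorem these
Schubert data have dimension one. Now apply Theorem~\ref{thm:generic}. The
stacking consists of three conditions on a two-step flag variety, with
non-zero product by Lemma~\ref{lem:degree}. Any transverse intersection for
it is a disjoint union of $d_m$ fibres of equal degree. At least
$(1-\varepsilon)d_m$ of these are defined by flags in $\cU$, and so are
curves of genus $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ such that $B/(14t)\le\varepsilon/2$, and let $N:=\deg P_t$.
Apply Proposition~\ref{prop:three} to $P_t$ and $\cU_t$. By
Proposition~\ref{prop:Pt}, we obtain a Schubert problem of degree
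$N\ge14t$ with three conditions on a Grassmannian, and an open set $\cU$
defined over $\QQ$. If $K$ is as in the theorem, then this problem has at
most $B$ rational solutions for any flags in $\cU(K)$.

Apply Theorem~\ref{thm:generic} with $K_0=\QQ$, and with $\varepsilon/2$ in
place of $\varepsilon$. The stacking is a Schubert problem of degree $d_mN$
with three conditions on a two-step flag variety. It does not depend on
$K$.

Let $\bF$ be flags over $K$ for which its intersection is transverse. If a
solution $(U,V)$ is $K$-rational, then $V$ and the induced flags $\bF|_V$
are defined over $K$, and $U$ is a $K$-rational solution for these flags.
So each $V\in X(\bF)$ with $\bF|_V\in\cU$ lies under at most $B$ rational
solutions. There are at most $\frac\varepsilon2d_m$ other points of
$X(\bF)$, and each lies under $N$ solutions in all. The number of
$K$-rational solutions is therefore at most
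\[
d_mB+\tfrac\varepsilon2\,d_mN\le\varepsilon\,d_mN\,.\qedhere
\]
\end{proof}

For Corollary~\ref{cor:main} we need the following form of uniformity.

\begin{theorem}[Caporaso--Harris--Mazur \cite{CHM}, Pacelli \cite{Pac}]
\label{thm:uniformity}
Assume the Bombieri--Lang conjecture. For all $g\ge2$ and $D\ge1$ there is
a number $B(g,D)$ such that every smooth projective geometrically connected
curve of genus $g$, over any number field of degree at most $D$, has at
most $B(g,D)$ rational points.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement is Theorem~\ref{thm:main} with $B=B(8,D)$.

A finitely generated field $K$ has finite degree $D$ over some purely
transcendental subfield $\QQ(x_1,\dots,x_r)$. A curve of genus $8$ over $K$
with $M$ rational points spreads out to a smooth family of such curves with
$M$ disjoint sections. After shrinking, we may assume that the base is
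finite and flat of degree $D$ over a non-empty open subset of affine
$r$-space. A point of the base lying over a rational point has degree at
most $D$, and the fibre there has at least $M$ points over its residue
field. Hence $M\le B(8,D)$, and Theorem~\ref{thm:main} applies to $K$ with
$\varepsilon=\frac12$.
\end{proof}

\subsection{Density of splitting flags}

Call a Schubert problem \bfdef{densely enumerative} over $K$ if the tuples
of flags which split it over $K$ are Zariski dense. As noted in the
introduction, this is the property that Vakil establishes over $\RR$.
Taken over all flag varieties, it is no stronger than enumerativity.

\begin{corollary}
\label{cor:dense}
Let $K$ be a field. If every Schubert problem on an $(r{+}1)$-step flag
variety is enumerative over $K$, then every Schubert problem on an $r$-step
flag variety is densely enumerative over $K$.
\end{corollary}

\begin{proof}
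Let $\bw$ be a problem on $\Fl(a_1,\dots,a_r;k)$. By adding trivial
conditions we may assume $s\ge3$. Let $Z\subset\Fl(k)^s$ be the closure of
the set of splitting flags. It is defined over $K$, and it is invariant
because $\GL_k(K)$ is dense in $\GL_k$. Suppose that its complement $\cU$
is non-empty, and apply Theorem~\ref{thm:generic} with
$\varepsilon=\frac12$. Let $\bF$ split the resulting problem. By (ii),
every $V\in X(\bF)$ is $K$-rational, and $\bF|_V$ splits $\bw$. Thus
$\bF|_V\in Z$ for all $V$, which contradicts (iii).
\end{proof}

\begin{remark}\rm
Our results stop short of Grassmannians. If curves of genus $8$ over $K$
have boundedly many points, then Proposition~\ref{prop:Pt} shows that $P_t$
is not densely enumerative over $K$ for large $t$. So the dense form of
Theorem~\ref{thm:vakil} fails over such a field. However, stacking adds a
step to the flag variety, and we do not know whether every Schubert problem
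on a Grassmannian is split over $\QQ$ by some special choice of flags. The
method also leaves open the question of enumerativity over $\RR$ for flag
varieties, since real splitting flags form an open set, and are Zariski
dense as soon as they exist.
\end{remark}

\end{document}
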